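\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\X}[1][n]{X^{[#1]}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\St}{{\rm St}}
\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{\textbf{A short proof of the finite generation criterion for self-similar groups of finite type}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A self-similar group of finite type consists of the automorphisms of a regular rooted tree whose local
actions of a fixed depth $d$ lie in a prescribed finite group. Bondarenko and Samoilovych gave a
criterion for a level-transitive group of this kind to be topologically finitely generated. We give a
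short elementary proof of their criterion. Sufficiency comes from one exact commutator identity.
Necessity comes from the fact that the topological abelianization of the stabilizer of level $d-1$
always has finite exponent, which also proves a conjecture of Radi.

\vspace{0.2cm} \noindent \textbf{Keywords}: self-similar group, group of finite type, finite generation,
branch group, profinite group
\end{abstract}

\section{Introduction}

Many self-similar branch groups, the Grigorchuk group among them, have closures that can be described by
finitely many local rules (see \cite{Nek,BGS} for background). Grigorchuk \cite[Section~7]{G:solved}
called the profinite groups defined by such rules groups of finite type, and he asked when they are
topologically finitely generated \cite[Problem~7.3(i)]{G:solved}. \v{S}uni\'c \cite{S:pattern} settled
the case of rules of depth $2$ on the binary tree, and Bondarenko \cite{B} treated iterated wreath
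products, which correspond to depth $1$. For level-transitive groups of any depth $d$, the answer was
given by Bondarenko and Samoilovych \cite[Theorem~3]{BS} in terms of the commutator subgroup of the
stabilizer $S$ of level $d-1$. In this note we give a simpler proof of their criterion, which is
Theorem~\ref{thm_main} below. Apart from the definitions, we use only Schreier's lemma on generators of
subgroups of finite index.

For sufficiency we keep the general plan of \cite{BS}, which goes back to \cite{Segal,B}: take
generators directed along a ray, and use commutators of their conjugates to reach one subtree at a time.
In \cite{BS} this requires a special conjugator for every level. The conjugator is then approximated
inside the subgroup under construction, and the commutator is controlled only up to a finite depth. We
use two families of generators, which leave the ray at even and at odd levels respectively. Then
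\emph{every} automorphism that takes a vertex of one family to the corresponding vertex of the other
yields a commutator supported on exactly one subtree, so no conjugator has to be constructed. The idea of
arranging sparse supports so that a translate overlaps in a single place is familiar from the embedding
theorem of B.\,H.~Neumann and H.~Neumann \cite{NN}.

For necessity, the argument in \cite{BS} aims to map $S$ onto large products of finite cyclic groups, and
one of its steps needs further justification (see Remark~\ref{rem_gap}). More recently, Radi
\cite[Theorem~1]{Radi} related finite generation to just-infiniteness under the hypothesis that
$S/\overline{[S,S]}$ is a torsion group, in which case necessity is immediate. He conjectured that this
hypothesis always holds \cite[Conjecture~2]{Radi}. We show by a short induction that
$S/\overline{[S,S]}$ has finite exponent. The induction step is modelled on the classical evaluation of
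the transfer by cycles \cite[Chapter~5]{Isaacs}.

\section{Self-similar groups of finite type}

We fix the notation, mostly following \cite{BS}, and then carry out the two computations on which the
proof rests. Level-transitivity is not assumed in this section.

\vspace{0.2cm}\textbf{The tree and its automorphisms.} Let $X$ be a finite set with $|X|\geq 2$. The words
over $X$ form a rooted tree $X^{*}$, in which the children of $v$ are the words of $vX$. Its $n$-th level
is $X^n$, and $\X$ is the subtree of words of length at most $n$. Automorphisms act on the left. The
\textit{section} $g_{(v)}$ of $g\in\Aut X^{*}$ at $v$ is defined by $g(vw)=g(v)g_{(v)}(w)$. If $g$ fixes
$v$, then $(g^m)_{(v)}=(g_{(v)})^m$. We put $[a,b]=aba^{-1}b^{-1}$ and write $K'$ for the abstract
commutator subgroup of a group $K$.

Let $v*g$ be the automorphism that sends $vw$ to $vg(w)$ and fixes all words outside $vX^{*}$. The map
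$g\mapsto v*g$ is a homomorphism, and for every $h\in\Aut X^{*}$ we have
\begin{equation}\label{eq_conj}
h\,(v*g)\,h^{-1}=h(v)*\bigl(h_{(v)}\,g\,h_{(v)}^{-1}\bigr).
\end{equation}
Two words are \textit{incomparable} if neither is a prefix of the other. If the words $w_j$ are pairwise
incomparable, then the automorphisms $w_j*g_j$ have disjoint supports. In this case they commute and
their product, finite or infinite, is well defined.

\vspace{0.2cm}\textbf{Groups of finite type.} Let $d\geq 1$ and let $\Pa$ be a subgroup of $\Aut\X[d]$. The
\textit{self-similar group of finite type} with pattern group $\Pa$ of depth $d$ is
\[
G=G_{\Pa}=\{g\in\Aut X^{*} : g_{(v)}|_{\X[d]}\in\Pa \mbox{ for all } v\in X^{*}\}.
\]
By definition, $G$ is closed in the profinite group $\Aut X^{*}$ and contains all sections of its
elements. It is \textit{level-transitive} if it is transitive on every $X^n$. Throughout the note,
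$\St(n)=\St_G(n)$ denotes the pointwise stabilizer of $X^n$ in $G$, and
\[
S=\St(d-1).
\]
The subgroups $\St(n)$ are normal, have finite index, and form a base of neighborhoods of the identity in
$G$. Thus a subgroup $H\leq G$ is dense as soon as $H\,\St(n)=G$ for infinitely many $n$.

\vspace{0.2cm}\textbf{Level stabilizers.} The following decomposition is well known (see
\cite{G:solved,BS}). We include the proof for completeness.

\begin{proposition}\label{prop_product}
For all $k\geq d-1$ and $m\geq 0$ we have $\St(k+m)=\prod_{v\in X^m} v*\St(k)$. In particular,
$v*S\leq S$ for every word $v$.
\end{proposition}
\begin{proof}
An element $g\in\St(k+m)$ is the product of the $v*g_{(v)}$ over $v\in X^m$, and $g_{(v)}\in\St(k)$.
Conversely, let $g\in\St(k)$ and $v\in X^m$. A section of $v*g$ is either trivial, or a section of $g$,
or equal to $u*g$ for a nonempty word $u$. In the last case it fixes the level $|u|+k\geq d$. So every
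section restricts to an element of $\Pa$. Hence $v*g$ lies in $G$, and it fixes the level $k+m$.
\end{proof}

\vspace{0.2cm}\textbf{Abelian quotients of $S$.} Put $q=|X|!\cdot|G:S|$. Since $S$ is normal in $G$,
\begin{equation}\label{eq_q}
f^{q/\ell}\in S\quad\mbox{ for all } f\in G \mbox{ and } 1\leq\ell\leq|X|.
\end{equation}

\begin{proposition}\label{prop_exponent}
For every $n\geq d-1$, the exponent of the abelian group $S/S'\St(n)$ divides $q$.
\end{proposition}
\begin{proof}
Let $N=S'\St(n)$. We prove by downward induction on $|v|$ that
\[
v*(g^q)_{(v)}\in N\quad\mbox{ whenever } g\in S \mbox{ and } g(v)=v.
\]
For the empty word this is the required statement. For $|v|\geq n$ it holds because
$(g^q)_{(v)}=(g_{(v)})^q\in S$ and $v*S\leq\St(n)$.

Let $|v|<n$. The element $g$ permutes the children of $v$ and $g^q$ fixes all of them, so
\[
v*(g^q)_{(v)}=\prod_{w\in vX}b_w,\quad\mbox{ where } b_w=w*(g^q)_{(w)}.
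\]
Let $w\in vX$ lie in a cycle of $g$ of length $\ell$. Then $(g^q)_{(w)}=((g^\ell)_{(w)})^{q/\ell}$ belongs
to $S$ by \eqref{eq_q}, and hence $b_w\in S$. Since $g$ commutes with $g^q$, we have
$gb_wg^{-1}=b_{g(w)}$. So the $\ell$ factors indexed by this cycle are conjugate in $S$, and modulo $S'$
their product equals
\[
b_w^{\,\ell}=w*\bigl((g^{\ell})^q\bigr)_{(w)}.
\]
This element lies in $N$ by the inductive hypothesis for $w$ and $g^\ell$. It remains to multiply over
all cycles.
\end{proof}

\vspace{0.2cm}\textbf{Two families of directed automorphisms.} Choose distinct letters $x,y\in X$ and put
\[
u_i=x^{2i}yx,\qquad v_i=x^{2i}xy\qquad (i\geq 0).
\]
The words $u_i$ are pairwise incomparable, and so are the words $v_i$. For $s\in S$ define
\[
\alpha(s)=\prod_{i\geq 0}u_i*s,\qquad \beta(s)=\prod_{i\geq 0}v_i*s.
\]
The partial products lie in $G$ by Proposition~\ref{prop_product}, and $G$ is closed. Hence $\alpha$ and
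$\beta$ are homomorphisms from $S$ to $G$.

\begin{proposition}\label{prop_commutator}
Let $h\in\Aut X^{*}$ satisfy $h(v_i)=u_i$ for some $i$, and let $c=h_{(v_i)}$. Then
\[
[\alpha(s),\,h\beta(t)h^{-1}]=u_i*[s,\,ctc^{-1}]\quad\mbox{ for all } s,t\in S.
\]
\end{proposition}
\begin{proof}
By \eqref{eq_conj}, the element $h\beta(t)h^{-1}$ is the product of $u_i*(ctc^{-1})$ and of factors
supported on the subtrees $h(v_j)X^{*}$ with $j\neq i$. It is enough to check that these words $h(v_j)$
are incomparable with all the $u_l$, for then all factors except the two at $u_i$ cancel in the
commutator.

The automorphism $h$ sends the prefixes of $v_i$ to the prefixes of $u_i$. If $j<i$, then $h$ fixes the
sibling $x^{2j}xx$ of $v_j$, so $h(v_j)=x^{2j}xz$ with $z\neq x$. If $j>i$, then $v_j$ begins with the
sibling $x^{2i}xx$ of $v_i$, so $h(v_j)$ begins with $x^{2i}yz$, where $z\neq x$. Now read words in blocks
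of two letters. In both cases the first block of $h(v_j)$ different from $xx$ ends in $z\neq x$, whereas
the first such block of $u_l$ is $yx$. So the two words are incomparable.
\end{proof}

\section{Finite generation of groups $G_{\Pa}$}

We can now prove the criterion.

\begin{theorem}[Bondarenko--Samoilovych]\label{thm_main}
For a level-transitive self-similar group $G$ of finite type with patterns of depth $d$, the following
conditions are equivalent:
\begin{enumerate}
\item[(a)] $G$ is topologically finitely generated;
\item[(b)] for some $n\geq d$, the group $\St_G(n-1)|_{\X}$ lies in the commutator subgroup of
$\St_G(d-1)|_{\X}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The kernel of the restriction to $\X$ is $\St(n)$, so the inclusion in (b) means that
\begin{equation}\label{eq_b}
\St(n-1)\leq S'\St(n).
\end{equation}

Assume (a). By Schreier's lemma, the open subgroup $S$ is topologically generated by finitely many
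elements, say $r$. By Proposition~\ref{prop_exponent}, all the groups $S'\St(n)$ with $n\geq d-1$ have
index at most $q^r$ in $S$. They form a descending chain, so $S'\St(n-1)=S'\St(n)$ for some $n\geq d$.
This gives \eqref{eq_b}.

Conversely, assume \eqref{eq_b} and put $k=n-1$. Apply the homomorphisms $g\mapsto z*g$, $z\in X$, to
\eqref{eq_b}. By Proposition~\ref{prop_product} we get $\St(k+1)\leq S'\St(k+2)$, and therefore
\begin{equation}\label{eq_two}
\St(k)\leq S'\St(k+2).
\end{equation}
Let $F$ and $T$ be transversals for $\St(k+2)$ in $G$ and in $S$ respectively. We claim that the finitely
generated group
\[
H=\langle F,\ \alpha(T),\ \beta(T)\rangle
\]
is dense in $G$. We show by induction that $H\,\St(k+m)=G$ for all even $m\geq 2$. For $m=2$ this holds by
the choice of $F$.

Suppose that it holds for $m=2i+2$, and put $L=H\,\St(k+m+2)$. The group $H$ induces the same
permutations of $X^m$ as $G$, so it is transitive on $X^m$. Take any $h\in H$ with $h(v_i)=u_i$, and let
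$c=h_{(v_i)}\in G$. By Proposition~\ref{prop_commutator},
\[
u_i*[s,\,ctc^{-1}]\in H\quad\mbox{ for all } s,t\in T.
\]
Since $S$ and $\St(k+2)$ are normal in $G$, the set $cTc^{-1}$ is again a transversal for $\St(k+2)$ in
$S$. Hence the commutators $[s,ctc^{-1}]$ together with $\St(k+2)$ generate $S'\St(k+2)$, which contains
$\St(k)$ by \eqref{eq_two}. As $u_i*\St(k+2)\leq\St(k+m+2)\leq L$, we obtain $u_i*\St(k)\leq L$.
Conjugating by elements of $H$ and using \eqref{eq_conj}, we get $w*\St(k)\leq L$ for every $w\in X^m$.
So $L$ contains $\St(k+m)$ by Proposition~\ref{prop_product}, and $L\geq H\,\St(k+m)=G$. This completes
the induction.
\end{proof}

\begin{remark}
Level-transitivity was used only to deduce (a) from (b). It cannot be omitted there, as shown by the
example in \cite[Remark~2]{BS}.
\end{remark}

\begin{remark}
Since $\alpha$ and $\beta$ are homomorphisms, $F$ and $T$ may be replaced by any sets that generate $G$
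and $S$ modulo $\St(n+1)$. Thus, if (b) holds for $n$ and the finite groups $G|_{\X[n+1]}$ and
$S|_{\X[n+1]}$ are generated by $a$ and $b$ elements, then $G$ is topologically generated by $a+2b$
elements.
\end{remark}

\begin{remark}\label{rem_gap}
The proof of necessity in \cite{BS} assumes that (b) fails and picks, for each $n$, an element
$g_n\in\St(n-1)$ that generates a nontrivial subgroup $A_n$ of the abelianization of $S|_{\X}$. It then
realizes $A_n$ as a quotient of this abelianization and concludes that $S$ maps onto the finite products
of the groups $A_n$. However, the quotient map onto $A_n$ may kill $g_n$. This happens for the closure
$\mathbb{Z}_2$ of the binary adding machine: its restrictions are $\mathbb{Z}/2^n\mathbb{Z}$, each $A_n$
has order $2$, and yet the group is procyclic. That group is not of finite type, but one has to rule out
the same behavior in $S/\overline{S'}$. Proposition~\ref{prop_exponent} does so.
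\end{remark}

We finish with a consequence that plays no part in the proof above. An infinite profinite group is
\textit{just-infinite} if all its nontrivial closed normal subgroups are open. A profinite group is
\textit{strongly complete} if all its subgroups of finite index are open. Radi \cite[Theorem~1]{Radi}
proved that for a level-transitive group of finite type with $S/\overline{S'}$ torsion, each of these
properties is equivalent to topological finite generation. The first assertion below confirms
\cite[Conjecture~2]{Radi}.

\begin{corollary}
For every self-similar group $G$ of finite type, the exponent of $S/\overline{S'}$ divides
$|X|!\cdot|G:S|$. If $G$ is level-transitive, then topological finite generation, just-infiniteness and
strong completeness of $G$ are equivalent.
\end{corollary}
\begin{proof}
We have $\overline{S'}=\bigcap_{n\geq d-1}S'\St(n)$, so the first assertion follows from
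Proposition~\ref{prop_exponent}. The second then follows from Radi's theorem.
\end{proof}

\end{document}
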